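\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\overset{w}{\Rightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{property}{Property}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Spectral tail processes and mixing properties of multivariate regularly varying time series}
\author{Claude}
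\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of \cite{Ja19}, any process that satisfies the time change formula is the spectral tail process of some stationary time series. The series constructed for this purpose need not be ergodic. We show that the underlying series can always be chosen $\beta$-mixing at an arbitrarily fast rate. At the same time, it can be given any marginal distribution and any extremal index that are compatible with the spectral tail process. The stronger conditions of $\rho$-, $\phi$- and $\psi$-mixing do restrict the spectral tail process, and for each of them we characterize the processes that can occur. We also determine the best possible $\rho$- and $\phi$-mixing coefficients, and we show that every spectral tail process is generated by an observable of any given aperiodic dynamical system.
\end{abstract}

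\section{Introduction}\label{Sec:Intro}

Limit theorems for heavy-tailed time series usually rest on two assumptions. Regular variation describes the series in the neighborhood of a large observation, and a mixing condition says that distant parts of the series are nearly independent. This article determines how far the second assumption restricts the objects that appear in the first.

Fix $\alpha>0$ and a norm $\|\cdot\|$ on $\R^d$. The space $\X=(\R^d)^\Z$ carries the product topology and the shifts $(S^ky)_t=y_{t+k}$. The sequence $y_{[a,b]}$ agrees with $y$ at times $a,\ldots,b$ and is $0$ elsewhere. We write $\cL$ for distributions and $\wto$ for weak convergence, and we put $\nu_\alpha(dr)=\alpha r^{-\alpha-1}dr$. The letter $R$ denotes a Pareto$(\alpha)$ variable which is independent of all other random elements.

\begin{definition}\label{Def:real}
Let $\Theta=(\Theta_t)_{t\in\Z}$ be an $\R^d$-valued process with $\|\Theta_0\|=1$ a.s., and let $Y=R\Theta$. A stationary time series $X=(X_t)_{t\in\Z}$ is a \emph{realization} of $\Theta$ if
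\begin{equation}\label{Eq:real}
\cL\big(X/x \,\big|\, \|X_0\|>x\big)\wto\cL(Y),\qquad x\to\infty .
\end{equation}
A distribution $F$ on $\R^d$ is \emph{admissible} for $\Theta$ if, for $W\sim F$, the function $P(\|W\|>x)$ is regularly varying with index $-\alpha$ and $\cL(W/\|W\|\mid\|W\|>x)\wto\cL(\Theta_0)$.
\end{definition}

By \cite{BaSe09}, Theorems 2.1 and 3.1, \eqref{Eq:real} means that $X$ is regularly varying with index $\alpha$ and spectral tail process $\Theta$. It implies that $\cL(X_0)$ is admissible and that $\Theta$ obeys the time change formula.

\begin{property}[TCF]
A process $\Theta$ has \emph{Property (TCF)} if $\|\Theta_0\|=1$ a.s.\ and
\begin{equation}\label{Eq:TCF}
E\big(g(S^{-k}\Theta)\big)=E\big(g(\Theta/\|\Theta_k\|)\,\|\Theta_k\|^\alpha\big),\qquad k\in\Z,
\end{equation}
for every bounded measurable $g:\X\to\R$ that vanishes on $\{y_0=0\}$.
\end{property}

Here and below, an integrand is read as $0$ wherever one of its factors is $0$.

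The converse is the main theorem of \cite{Ja19} (Theorem 4.2 there): a non-negative process with Property (TCF) has a max-stable realization. \cite{PlSo18} treat the case $\Theta_t\to0$, and \cite{DoHaSo18} obtain realizations in general metric cones from a Poisson particle system. The theory has since been extended to other index sets and scalings, see \cite{So22}, \cite{BlHaSh22}, \cite{La23} and \cite{Ha26}.

The max-stable construction leaves no freedom in the dependence structure, because $\Theta$ determines its max-stable realization up to scale. For $d=1$, this realization is ergodic only if $n^{-1}\sum_{t=1}^nE(1\wedge\Theta_t^\alpha)\to0$, see \cite{KaSc10}. The construction therefore does not tell us whether Property (TCF) is still sufficient within the class of ergodic series, or within the classes of weakly dependent series that are used in statistics.

To describe our answer, let $\mathcal A=\sigma(X_t,t\le0)$ and $\mathcal B_n=\sigma(X_t,t\ge n)$ for $n\ge 1$. The coefficient $\beta_X(n)$ is the total variation distance between the joint law of $((X_t)_{t\le0},(X_t)_{t\ge n})$ and the product of its two marginals. The coefficient $\rho_X(n)$ is the maximal correlation between $L^2(\mathcal A)$ and $L^2(\mathcal B_n)$. Finally,
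$$\phi_X(n)=\sup|P(B\mid A)-P(B)|,\qquad \psi_X(n)=\sup\Big|\frac{P(A\cap B)}{P(A)P(B)}-1\Big|,$$
where $A\in\mathcal A$ and $B\in\mathcal B_n$ have positive probability. Each mixing condition requires that its coefficient tends to $0$. The condition for $\psi$ implies that for $\phi$, which implies those for $\rho$ and $\beta$. Each of the last two implies strong mixing and hence ergodicity, see \cite{Br05}.

We say that $X$ has \emph{extremal index} $\theta$ if $P(\max_{1\le t\le n}\|X_t\|\le x_n)\to e^{-\theta\tau}$ whenever $nP(\|X_0\|>x_n)\to\tau\in(0,\infty)$. The \emph{candidate extremal index} of $\Theta$ is
$$\vartheta=E\Big(1-\sup_{t\ge1}\|\Theta_t\|^\alpha\Big)_+ .$$

Our main result is Theorem \ref{the:main}. It states that every $\Theta$ with Property (TCF) has a realization with any given admissible marginal distribution, any given extremal index in $[0,\vartheta]$, and $\beta_X(n)\le\eps_n$ for any given positive sequence $(\eps_n)$. No other marginal distributions or extremal indices are possible. We then show that $\beta$ cannot be replaced by $\rho$, $\phi$ or $\psi$, and we find the exact obstruction in each case. With sequences $\kappa(n)$ and $\gamma(n)$ that depend only on $\Theta$ and $\alpha$, the classification is as follows.

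\begin{center}
\begin{tabular}{lll}
Type of realization & Exists if and only if (TCF) holds and & Reference\\ \hline
ergodic, strongly or $\beta$-mixing & (no further condition) & Theorem \ref{the:main}\\
$\rho$-mixing & $\kappa(n)\to0$ & Theorem \ref{the:rho}\\
$\phi$-mixing & $\gamma(n)\to0$ & Theorem \ref{the:phi}\\
$\psi$-mixing & $P(\Theta_t\neq0)=0$ for all large $t$ & Corollary \ref{cor:psi}
\end{tabular}
\end{center}

In addition, Theorem \ref{the:dyn} provides a realization of the form $X_t=h\circ T^t$ for any given aperiodic measure preserving transformation $T$.

Several earlier results and ideas are related to ours. The bound $\theta\le\vartheta$ is known, see \cite{KuSo20}, Lemma 7.5.4. Particular models with $\theta<\vartheta$ go back to \cite{Sm88} and have more recently been studied in \cite{BaWa23} and \cite{BaKuWa24}. By Theorem \ref{the:main}, every such gap occurs for every spectral tail process. Our finite approximations use two devices from \cite{Ja19}, the random shift and the decomposition according to the first non-zero coordinate. Superposing ever longer and ever rarer blocks is a classical way to build examples in ergodic theory, and our estimate of $\beta_X$ is a simple instance of the Poisson coupling used in \cite{DoEy12}. Theorem \ref{the:dyn} is an extreme value counterpart of the results of \cite{BuDe87} and \cite{KoVo22} on partial sums. The formula in Theorem \ref{the:rho} is analogous to the one found by \cite{ChCh24} for the maximal correlation of a bivariate L\'evy process.

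Section \ref{Sec:approx} approximates $\Theta$ by clusters of finite length and shows how to adjust marginal distributions. Section \ref{Sec:beta} contains the main theorem and its dynamical variant. Section \ref{Sec:phi} deals with $\phi$-mixing and Section \ref{Sec:rho} with $\rho$- and $\psi$-mixing.

\section{Finite approximations derived from Property (TCF)}\label{Sec:approx}

Throughout this section, $\Theta$ has Property (TCF). We first describe the shapes of the clusters from which our series will be assembled.

\begin{definition}
A \emph{pattern measure of length $\ell\in\N$} is a measure $q$ on $\X$ which is concentrated on $\{w:\|w_0\|=1,\ w=w_{[0,\ell-1]}\}$ and satisfies $\sum_k\int\|w_k\|^\alpha q(dw)=1$. With $q$ we associate a process $\Theta^q$ and a number $\vartheta(q)$ by
$$E f(\Theta^q)=\sum_{k}\int f\Big(\frac{S^kw}{\|w_k\|}\Big)\|w_k\|^\alpha\,q(dw),\qquad \vartheta(q)=\int\max_k\|w_k\|^\alpha\,q(dw).$$
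\end{definition}

Note that $0<q(\X)\le1$. For $j\in\N$ put
\begin{equation}\label{Eq:qstar}
q_j^\ast=\frac1j\sum_{a=0}^{j-1}P\big(\Theta_{[0,j-1-a]}\in\cdot\,,\ \Theta_{-a}=\cdots=\Theta_{-1}=0\big),
\end{equation}
where the second condition is void for $a=0$. The next lemma says that $\Theta^{q_j^\ast}$ is the process $\Theta$ seen through a uniformly placed window of length $j$. No summability assumption is needed.

\begin{lemma}\label{lem:window}
The measure $q_j^\ast$ is a pattern measure of length $j$, and for bounded measurable $f$,
\begin{equation}\label{Eq:window}
Ef(\Theta^{q_j^\ast})=\frac1j\sum_{b=0}^{j-1}Ef(\Theta_{[-b,j-1-b]}).
\end{equation}
In particular, $\Theta^{q_j^\ast}\wto\Theta$ and $\vartheta(q_j^\ast)\to\vartheta$ as $j\to\infty$.
\end{lemma}

\begin{proof}
For $a,k\ge0$ with $b:=a+k\le j-1$, apply \eqref{Eq:TCF} to
$$g(y)=f\big(S^k(y_{[-a,j-1-a]})\big)\1_{\{y_{-a}=\cdots=y_{-1}=0,\ y_0\ne0\}}.$$
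This gives
\begin{align*}
&E\Big(f\Big(\frac{S^k(\Theta_{[0,j-1-a]})}{\|\Theta_k\|}\Big)\|\Theta_k\|^\alpha\1_{\{\Theta_{-a}=\cdots=\Theta_{-1}=0\}}\Big)\\
&\qquad=E\Big(f(\Theta_{[-b,j-1-b]})\1_{\{\Theta_{-b}=\cdots=\Theta_{-k-1}=0,\ \Theta_{-k}\ne0\}}\Big).
\end{align*}
For fixed $b$, the indicators on the right with $k=0,\ldots,b$ add up to $1$, since $\Theta_0\neq0$. Summing over $a$ and $k$ yields \eqref{Eq:window}, and $f\equiv1$ yields the normalization of $q_j^\ast$. The weak convergence follows from \eqref{Eq:window}. For the last claim we use the telescoping sum
$$\max_k\|w_k\|^\alpha=\sum_k\Big(\|w_k\|^\alpha-\max_{t>k}\|w_t\|^\alpha\Big)_+ .$$
Together with \eqref{Eq:window} it shows that $\vartheta(q_j^\ast)=j^{-1}\sum_{m=0}^{j-1}E(1-\max_{1\le t\le m}\|\Theta_t\|^\alpha)_+$, where $\max\emptyset=0$. This tends to $\vartheta$.
\end{proof}

Repeating a pattern at large distances lowers $\vartheta(q)$ but is invisible in a fixed window.

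\begin{lemma}\label{lem:echo}
For every $\theta\in[0,\vartheta]$ there are pattern measures $q_j$ of length $2j^2$ such that $\Theta^{q_j}\wto\Theta$ and $\vartheta(q_j)\to\theta$.
\end{lemma}

\begin{proof}
Write $\theta=\lambda\vartheta$ with $\lambda\in[0,1]$. Let $e_j(w)=\sum_{i=0}^{j-1}S^{-2ij}w$ and
$$q_j=\lambda q_j^\ast+\frac{1-\lambda}{j}\,q_j^\ast\circ e_j^{-1}.$$
For $q_j^\ast$-a.e.\ $w$, the sequence $e_j(w)$ consists of $j$ copies of $w$ whose supports are more than $j$ apart. Hence $q_j$ is a pattern measure of length $2j^2$, and the restrictions of $\Theta^{q_j}$ and $\Theta^{q_j^\ast}$ to $[-j,j]$ have the same law. Moreover, $\vartheta(q_j)=(\lambda+(1-\lambda)/j)\,\vartheta(q_j^\ast)$. Now apply Lemma \ref{lem:window}.
\end{proof}

To pass from approximations to an exact limit, we use the $j$th approximation only at scales above a threshold $u_j$. Let $q_j$ be any pattern measures of non-decreasing lengths $\ell_j$ with $\Theta^{q_j}\wto\Theta$. For $0<u_1<u_2<\cdots$ define the shift invariant measures
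\begin{equation}\label{Eq:mu}
\mu_j=\sum_{k\in\Z}\int\!\!\int_{u_j}^\infty\1_{\{rS^kw\in\,\cdot\,\}}\,\nu_\alpha(dr)\,q_j(dw),\qquad\mu=\sum_{j\ge1}\mu_j ,
\end{equation}
and put
$$c_j(x)=x^\alpha\mu_j(\|y_0\|>x)=\sum_{k=0}^{\ell_j-1}\int\min\big(\|w_k\|^\alpha,(x/u_j)^\alpha\big)\,q_j(dw).$$
This is a non-decreasing function of $x/u_j$ with limits $0$ at $0$ and $1$ at $\infty$. We call the thresholds \emph{sparse} if
\begin{equation}\label{Eq:sparse}
\ell_ju_j^{-\alpha}\le2^{-j},\qquad c_j(u_{j+1})\ge1-2^{-j},\qquad c_{j+1}(u_j)\le2^{-j},\qquad j\in\N .
\end{equation}
Choosing the $u_j$ one after the other, we see that sparse thresholds exist above any prescribed sequence of lower bounds. Let $N(x)=\#\{j:u_j\le x\}$, which tends to infinity with $x$.

\begin{lemma}\label{lem:average}
For sparse thresholds and $x\ge u_1$,
\begin{equation}\label{Eq:cj}
\sum_{j\le N(x)}(1-c_j(x))+\sum_{j>N(x)}c_j(x)\le4 .
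\end{equation}
Furthermore, for every bounded continuous $f:\X\to\R$,
\begin{equation}\label{Eq:average}
\frac{x^\alpha}{N(x)}\int f(y/x)\1_{\{\|y_0\|>x\}}\,\mu(dy)\to Ef(Y),\qquad x\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Write $N=N(x)$. The terms with $j=N$ and $j=N+1$ in \eqref{Eq:cj} are at most $1$. For $j<N$ we have $x\ge u_{j+1}$, so $1-c_j(x)\le2^{-j}$. For $j>N+1$ we have $x<u_{j-1}$, so $c_j(x)\le2^{-(j-1)}$. This proves \eqref{Eq:cj}.

Let $|f|\le1$ and $A_j=x^\alpha\int f(y/x)\1_{\{\|y_0\|>x\}}\mu_j(dy)$. Then $|A_j|\le c_j(x)$. If the lower limit $u_j$ in \eqref{Eq:mu} is replaced by $0$, the substitution $v=r\|w_k\|/x$ turns $A_j$ into $Ef(R\Theta^{q_j})$. Therefore $|A_j-Ef(R\Theta^{q_j})|\le1-c_j(x)$. By \eqref{Eq:cj},
$$\Big|\sum_{j\ge 1}A_j-\sum_{j\le N}Ef(R\Theta^{q_j})\Big|\le4 .$$
Since $Ef(R\Theta^{q_j})\to Ef(Y)$, division by $N$ gives \eqref{Eq:average}.
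\end{proof}

The factor $N(x)$ will show up in the marginal tail of our series. It does no harm, because the marginal distribution of a realization can be exchanged afterwards.

\begin{lemma}\label{lem:marginal}
Let $X$ be a realization of $\Theta$ and let $F$ be admissible. Let $(X_t,V_t)_{t\in\Z}$ be stationary, with $V_0$ uniform on $(0,1)$ and independent of $X_0$. Then there is a measurable map $H$ such that $X'_t=H(X_t,V_t)$ is a realization of $\Theta$ with marginal distribution $F$. If $X$ has extremal index $\theta$, then so has $X'$. If the $V_t$ are i.i.d.\ and independent of $X$, then each of the four mixing coefficients of $X'$ is bounded by that of $X$.
\end{lemma}

\begin{proof}
Let $W\sim F$. For $p\in(0,1)$ put $a(p)=\inf\{x\ge0:P(\|X_0\|>x)\le p\}$, and define $b(p)$ in the same way for $W$. Both functions are non-increasing and regularly varying at $0$ with index $-1/\alpha$. On suitable probability spaces we can write $X_0=a(U)\xi$ and $W=b(U')\xi'$, where $U,U'$ are uniform on $(0,1)$ and $\xi,\xi'$ lie on the unit sphere.

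The event $\{\|X_0\|>a(p)\}$ is contained in $\{U\le p\}$, and by regular variation it has probability $p+o(p)$ as $p\to 0$. Hence $\cL(\xi\mid U\le p)\wto\cL(\Theta_0)$. Taking differences, we get $\cL(\xi\mid cp<U\le p)\wto\cL(\Theta_0)$ for each fixed $c\in(0,1)$. The same holds for $(\xi',U')$. Choose $t_m\downarrow0$ such that, for $c=1-1/m$ and $p\le t_m$, both conditional laws are within Wasserstein distance $1/m$ of $\cL(\Theta_0)$. Let $p_0=1$ and $p_{k+1}=(1-1/m_k)p_k$, where $m_k$ is the largest $m\ge2$ with $p_k\le t_m$, and $m_k=2$ if there is none. Then $p_k\to0$, since otherwise $(m_k)$ would be bounded and $p_k$ would decay geometrically. Consequently $m_k\to\infty$.

We couple $(\xi,U)$ and $(\xi',U')$ separately on each interval $(p_{k+1},p_k]$, so that $U$ and $U'$ always lie in the same interval and the conditional mean of $\|\xi-\xi'\|$ is at most $2/m_k$ for large $k$. Under this coupling,
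\begin{equation}\label{Eq:coupling}
U'/U\to1\ \text{uniformly as }U\wedge U'\to0,\qquad E\big(\|\xi-\xi'\|\1_{\{U\le p\}}\big)=o(p).
\end{equation}
Represent the conditional law of $W$ given $X_0$ by a measurable map $H$, so that $(X_0,H(X_0,V_0))$ has the law of the coupled pair $(X_0,W)$. By \eqref{Eq:coupling},
\begin{equation}\label{Eq:symdiff}
P\big(\{\|X_0\|>a(p)\}\,\triangle\,\{\|X_0'\|>b(p)\}\big)=o(p).
\end{equation}
We claim that also
\begin{equation}\label{Eq:close}
P\big(\|X_t/a(p)-X_t'/b(p)\|>\eps\big)=o(p),\qquad t\in\Z,\ \eps>0 .
\end{equation}
By stationarity we may take $t=0$. Let $K>1$ be so large that $K^{-1/\alpha}+(K/2)^{-1/\alpha}<\eps$. On $\{U>Kp\}$ we have $U'>Kp/2$, so the norm in \eqref{Eq:close} is at most $a(Kp)/a(p)+b(Kp/2)/b(p)$. This is less than $\eps$ for small $p$. On $\{p/K\le U\le Kp\}$, both $a(U)/a(p)$ and $b(U')/b(p)$ equal $(U/p)^{-1/\alpha}+o(1)$ uniformly, by \eqref{Eq:coupling} and the uniform convergence theorem for regularly varying functions. By the second part of \eqref{Eq:coupling}, this event contributes $o(p)$. The remaining event has probability $p/K$, and $K\to\infty$ proves \eqref{Eq:close}.

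From \eqref{Eq:real}, \eqref{Eq:symdiff} and \eqref{Eq:close} we obtain $\cL(X'/b(p)\mid\|X_0'\|>b(p))\wto\cL(Y)$. For $p=P(\|X_0'\|>x)$, the events $\{\|X_0'\|>b(p)\}$ and $\{\|X_0'\|>x\}$ coincide a.s., and $b(p)\sim x$ as $x\to\infty$. Thus $X'$ is a realization of $\Theta$. If $p\sim\tau/n$, then by \eqref{Eq:symdiff} the events $\{\max_{1\le t\le n}\|X_t\|\le a(p)\}$ and $\{\max_{1\le t\le n}\|X_t'\|\le b(p)\}$ differ by a set of probability $n\,o(p)\to 0$. So the extremal index is preserved.

Under the last assumption of the lemma, the past and the future of $X'$ arise from those of $X$ by two independent randomizations. This does not increase any of the four coefficients, see \cite{Br05}, Section 5.
\end{proof}

\section{Construction of a $\beta$-mixing process with given spectral tail process}\label{Sec:beta}

Order $\R^d$ by the norm, breaking ties lexicographically, and write $\operatorname{top}A$ for the largest element of $A\cup\{0\}$. This operation takes the place of the componentwise maximum and allows for arbitrary signs. The following single big jump argument is standard; compare the Poisson construction in \cite{DoHaSo18}.

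\begin{lemma}\label{lem:poisson}
Let $\mu$ be a $\sigma$-finite shift invariant measure on $\X$ with $0<\mu(\|y_0\|>x)<\infty$ for all $x>0$. Assume that the law of $y/x$ under $\mu(\,\cdot\mid\|y_0\|>x)$ converges weakly to $\cL(Y)$. If $\eta$ is a Poisson process with intensity $\mu$, then $X_t=\operatorname{top}\{y_t:y\in\eta\}$ is a realization of $\Theta$, and $P(\|X_0\|>x)\sim\mu(\|y_0\|>x)$.
\end{lemma}

\begin{proof}
For each $x>0$ only finitely many points satisfy $\|y_t\|>x$, so $X$ is well defined. It is clearly stationary. Split $\eta$ into the points with $\|y_0\|>x$ and the independent remainder, and let $X''$ be built from the remainder. The event $\{\|X_0\|>x\}$ says that the first part is non-empty, which gives the tail asymptotics. Given this event, with probability tending to $1$ the first part is a single point $y$, whose law is then $\mu(\,\cdot\mid\|y_0\|>x)$. In that case $\|X_t-y_t\|\le2\|X_t''\|$. The conditioning does not affect $X''$, and $\|X_t''\|\le\|X_t\|$. Hence $X_t''/x\to0$ in probability, and \eqref{Eq:real} follows.
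\end{proof}

Given $q_j$ and sparse thresholds $u_j$ as in Section \ref{Sec:approx}, consider a Poisson process of \emph{clusters} $c=(j,s,r,w)$. For each \emph{type} $j\in\N$ and \emph{birth time} $s\in\Z$, the pairs $(r,w)$ have intensity $\1_{\{r>u_j\}}\nu_\alpha(dr)\,q_j(dw)$. Thus at most $u_j^{-\alpha}$ clusters of type $j$ are born per time step on average. The \emph{value} of $c$ at time $t$ is $y_t(c)=rw_{t-s}$. The sequences $y(c)$ form a Poisson process with the intensity $\mu$ from \eqref{Eq:mu}. By Lemmas \ref{lem:average} and \ref{lem:poisson},
\begin{equation}\label{Eq:X}
X_t=\operatorname{top}\{y_t(c):c\text{ a cluster}\},\qquad t\in\Z,
\end{equation}
is a realization of $\Theta$ with
\begin{equation}\label{Eq:tailX}
P(\|X_0\|>x)\sim N(x)x^{-\alpha}.
\end{equation}

\begin{theorem}\label{the:main}
Let $\Theta$ be an $\R^d$-valued process with Property (TCF). Let $F$ be admissible, let $\theta\in[0,\vartheta]$, and let $(\eps_n)_{n\in\N}$ be any positive numbers. Then $\Theta$ has a realization $X$ with marginal distribution $F$, with extremal index $\theta$, and with
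$$\beta_X(n)\le\eps_n\quad\text{for all }n\in\N .$$
Conversely, every realization of $\Theta$ has an admissible marginal distribution, and its extremal index, if it exists, lies in $[0,\vartheta]$.
\end{theorem}

\begin{proof}
Take $q_j$ from Lemma \ref{lem:echo}, with $\ell_j=2j^2$, and choose sparse thresholds such that
\begin{equation}\label{Eq:ueps}
\ell_ju_j^{-\alpha}\le2^{-j-1}\min_{n\le\ell_j}\eps_n .
\end{equation}
By Lemma \ref{lem:marginal}, it suffices to verify the mixing rate and the extremal index for the series \eqref{Eq:X}.

\emph{1. Mixing rate.} Let $X^+$ be built as in \eqref{Eq:X} from the clusters born after time $0$. It is independent of $(X_t)_{t\le0}$. It agrees with $X$ at all times $t\ge n$, unless for some $j$ a cluster of type $j$ is born at a time $s$ with $n-\ell_j<s\le0$. Replacing the future of $X$ by that of $X^+$, both in the joint law and in the product law, we get from \eqref{Eq:ueps} that
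$$\beta_X(n)\le2\sum_{j:\,\ell_j>n}\ell_ju_j^{-\alpha}\le\eps_n .$$

\emph{2. Extremal index.} We have $P(\max_{1\le t\le n}\|X_t\|\le x)=\exp(-\sum_j\Lambda_{n,j}(x))$, where $\Lambda_{n,j}(x)$ is the mean number of clusters of type $j$ whose norm exceeds $x$ at some time in $[1,n]$. Put
$$d_j(x)=\int\min\big(\max_k\|w_k\|^\alpha,(x/u_j)^\alpha\big)\,q_j(dw)\le1 .$$
Then $x^{-\alpha}d_j(x)$ is the intensity of the pairs $(r,w)$ of type $j$ with $r\max_k\|w_k\|>x$. For each such pair, the number of birth times that lead to an exceedance in $[1,n]$ lies between $n$ and $n+\ell_j$. Together with a union bound over $t\in[1,n]$, this gives
$$nd_j(x)\le x^\alpha\Lambda_{n,j}(x)\le\min\big((n+\ell_j)d_j(x),\,nc_j(x)\big).$$
Since $(\max_k\|w_k\|^\alpha-z)_+\le\sum_k(\|w_k\|^\alpha-z)_+$ for $z>0$, we also have $0\le\vartheta(q_j)-d_j(x)\le1-c_j(x)$. With $N=N(x)$, it follows from \eqref{Eq:cj} that
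\begin{equation}\label{Eq:Lambda}
\Big|\frac{x^\alpha}{nN}\sum_{j\ge 1}\Lambda_{n,j}(x)-\frac1N\sum_{j\le N}\vartheta(q_j)\Big|\le\frac4N+\frac{\ell_N}n .
\end{equation}
Now let $x=x_n$ with $nP(\|X_0\|>x_n)\to\tau\in(0,\infty)$. Then $N\to\infty$, and $nNx^{-\alpha}\to\tau$ by \eqref{Eq:tailX}. As $x\ge u_N$, \eqref{Eq:sparse} yields
$$\ell_N/n\sim\ell_NNx^{-\alpha}/\tau\le N2^{-N}/\tau\to0 .$$
Since $\vartheta(q_j)\to\theta$, \eqref{Eq:Lambda} shows that $\sum_j\Lambda_{n,j}(x_n)\to\theta\tau$, as required.

\emph{3. Converse.} Admissibility follows from \eqref{Eq:real}. For completeness we recall why $\theta\le\vartheta$. Considering the last exceedance in $[1,n]$, we obtain for every realization and every $m\in\N$
$$P\big(\max_{1\le t\le n}\|X_t\|>x\big)\le mP(\|X_0\|>x)+nP\big(\|X_0\|>x,\ \max_{1\le t\le m}\|X_t\|\le x\big).$$
Hence $1-e^{-\theta\tau}\le\tau P(\max_{1\le t\le m}\|Y_t\|\le1)=\tau E(1-\max_{1\le t\le m}\|\Theta_t\|^\alpha)_+$. Let $m\to\infty$, divide by $\tau$ and let $\tau\to0$.
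\end{proof}

\begin{remark}
For non-negative $\Theta$, the normalized componentwise maxima of independent copies of $X$ converge to a stationary max-stable realization of $\Theta$, as for any regularly varying series. So the existence statement of \cite{Ja19} is recovered from Theorem \ref{the:main}. The series $X$ itself cannot be taken max-stable in general. For the periodic process $\Theta_t=\1_{2\Z}(t)$ considered in \cite{Ja19}, the max-stable realization has periodic paths and is not ergodic. The same example shows that no positive rate of $\beta$-mixing forces $\Theta_t\to0$. By \cite{BaSe09}, Proposition 4.2, no such rate can therefore imply the anti-clustering condition.
\end{remark}

Instead of placing the clusters at Poisson times, we can place them along the orbits of a given transformation. Let $T$ be an invertible measure preserving transformation of a standard probability space $(\Omega,\cF,P)$. Assume that $T$ is aperiodic, i.e.\ that its periodic points form a null set. We use the multiple tower theorem of \cite{Al81}, see also \cite{AlPr08}. It states that for any probability vector $(p_m)_{m\in\N}$ whose support has greatest common divisor $1$, there are sets $B_m$ with $P(B_m)=p_m/m$ such that the sets $T^iB_m$, $0\le i<m$, $m\in\N$, partition $\Omega$ up to a null set.

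\begin{theorem}\label{the:dyn}
Let $T$ be as above, let $\Theta$ have Property (TCF) and let $F$ be admissible. Then there is a measurable $h:\Omega\to\R^d$ with distribution $F$ such that $(h\circ T^t)_{t\in\Z}$ is a realization of $\Theta$.
\end{theorem}

\begin{proof}
Take $q_j=q_j^\ast$ and sparse thresholds with $\sum_j3ju_j^{-\alpha}<1$. Apply the tower theorem with $p_{3j}=3ju_j^{-\alpha}q_j(\X)$ and $p_1=1-\sum_jp_{3j}>0$. By aperiodicity, $P$ has no atoms. On $B_{3j}$ we can therefore define $(r,w,v_0,\ldots,v_{3j-1})$ such that the image of $P$ restricted to $B_{3j}$ is the product of $\1_{\{r>u_j\}}\nu_\alpha(dr)$, $q_j(dw)$ and Lebesgue measure on $(0,1)^{3j}$. For $\omega\in B_{3j}$ and $0\le i<3j$ put
$$h_0(T^i\omega)=r(\omega)w_{i-j}(\omega),\qquad v(T^i\omega)=v_i(\omega).$$
On $B_1$ let $h_0=0$ and let $v$ be uniformly distributed. Then $v$ is uniform and independent of $h_0$ under $P$.

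Let $X_t=h_0\circ T^t$, and let $f$ be a continuous function of the coordinates $|t|\le m$ with $|f|\le1$. Each pattern of type $j$ is padded with $j$ zeros on both sides. So for $j\ge m$, the tower over $B_{3j}$ contributes exactly $\int f(y/x)\1_{\{\|y_0\|>x\}}\mu_j(dy)$ to $E(f(X/x)\1_{\{\|X_0\|>x\}})$. For $j<m$, both this integral and the contribution of the tower are at most $x^{-\alpha}$ in modulus. By \eqref{Eq:average}, $X$ is a realization of $\Theta$. Now apply Lemma \ref{lem:marginal} with $V_t=v\circ T^t$ and set $h=H(h_0,v)$.
\end{proof}

\section{Construction of a $\phi$-mixing process under a uniform extinction property}\label{Sec:phi}

The coefficient $\beta_X(n)$ averages over the past, so long clusters are harmless if they are rare. In contrast, $\phi_X(n)$ is a supremum over all past events, including the extreme ones. The relevant quantity turns out to be
\begin{equation}\label{Eq:gamma}
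\gamma(n)=\sup_{k\ge0}\ \operatorname*{ess\,sup}\ P\big(\Theta_t\ne0\text{ for some }t\ge k+n\ \big|\ \Theta_s,\,s\le k\big),\qquad n\in\N .
\end{equation}

\begin{property}[UE]
A process $\Theta$ has the uniform extinction property \emph{(UE)} if $\gamma(n)\to0$ as $n\to\infty$.
\end{property}

Property (UE) controls the remaining lifetime of a single cluster. In \eqref{Eq:X}, however, arbitrarily many clusters may be in progress at the same time, and then the bound for one cluster is of no use. We will therefore delete clusters by a non-anticipating rule. The rule keeps the total chance of survival under control, yet it rarely deletes a cluster that produces an extreme value.

\begin{theorem}\label{the:phi}
Let $\Theta$ have Property (TCF). Every realization $X$ of $\Theta$ satisfies $\phi_X(n)\ge\gamma(n)$ for all $n$. If Property (UE) holds, then for every admissible $F$ and every $\eps>0$ there is a $\phi$-mixing realization with marginal distribution $F$ and
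$$\phi_X(n)\le\gamma(n)+\eps\quad\text{for all }n\in\N .$$
In particular, $\Theta$ has a $\phi$-mixing realization if and only if it has Property (UE).
\end{theorem}

\begin{proof}
\emph{1. Lower bound.} Let $k\ge0$, $M\ge k+n$ and $z>0$. Let $f\ge0$ be a bounded continuous function of finitely many coordinates $t\le k$. With $B_x=\{\max_{k+n\le t\le M}\|X_t\|>zx\}$, the definition of $\phi_X$ gives
$$E\big(f(X/x)\1_{B_x}\,\big|\,\|X_0\|>x\big)\le\big(\phi_X(n)+P(B_x)\big)\,E\big(f(X/x)\,\big|\,\|X_0\|>x\big).$$
Here $P(B_x)\to0$, and the integrand on the left is a lower semicontinuous function of $X/x$. Letting $x\to\infty$, then $z\to0$ and $M\to\infty$, we get
$$E\big(f(Y)\1_{\{\Theta_t\ne0\text{ for some }t\ge k+n\}}\big)\le\phi_X(n)\,Ef(Y).$$
This inequality between two finite measures extends to all measurable $f\ge0$ of the coordinates $t\le k$. Since $\Theta_s=Y_s/\|Y_0\|$, it follows that $\gamma(n)\le\phi_X(n)$.

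From now on assume Property (UE). By Lemma \ref{lem:marginal}, and since $\eps$ is arbitrary, it suffices to find a $\phi$-mixing realization $\tilde X$ with $\phi_{\tilde X}(n)\le\gamma(n)+4\eps$.

\emph{2. Choice of parameters.} Take $q_j=q_j^\ast$ and $\ell_j=j$. In \eqref{Eq:qstar}, the event $\{\Theta_{-a}=\cdots=\Theta_{-1}=0\}$ belongs to the past of $\Theta$, and truncation only removes non-zero values. Hence, under the normalized measure $q_j/q_j(\X)$,
\begin{equation}\label{Eq:extinct}
P(w_t\ne0\text{ for some }t\ge k+n\mid w_0,\ldots,w_k)\le\gamma(n)\quad\text{a.s.},\qquad k\ge0 .
\end{equation}
Under the same measure let
$$\pi_{j,k}(w)=P(w_t\ne0\text{ for some }t>k\mid w_0,\ldots,w_k),$$
with $\pi_{j,k}=0$ for $k\ge j-1$. For $0\le l<k$ we have $\pi_{j,l}>0$ a.e.\ on $\{w_k\ne0\}$. By dominated convergence there is a decreasing sequence $\delta_j>0$ with $\sum_j\delta_j\le\eps$ and
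\begin{equation}\label{Eq:delta}
\sum_{k=1}^{j-1}\int\|w_k\|^\alpha\1_{\{\min_{0\le l<k}\pi_{j,l}(w)\le\delta_j\}}\,q_j(dw)\le2^{-j}.
\end{equation}
Put $\bar\gamma(n)=\gamma(n)+\sum_{i\ge1}\min(\gamma(n),\delta_i)$. Then $\bar\gamma(n)\le\gamma(n)+\eps$ and $\bar\gamma(n)\to0$. Choose first integers $n_j\ge j$ and then sparse thresholds such that
\begin{equation}\label{Eq:nj}
\bar\gamma(n_j)\le\eps2^{-j}\delta_j,\qquad n_ju_j^{-\alpha}\le\eps2^{-j}.
\end{equation}

\emph{3. The deletion rule.} Consider the Poisson process of clusters from Section \ref{Sec:beta}. For each pair $(j,s)$ it consists of a Poisson number of labelled clusters with i.i.d.\ marks $(r,w)$, and only finitely many clusters are born at each time. Let $\cF_t$ be generated by these numbers for $s\le t$, together with the variables $r,w_0,\ldots,w_{t-s}$ of the corresponding clusters. The \emph{risk} of $c=(j,s,r,w)$ at time $t\ge s$ is $\Pi_t(c)=\pi_{j,t-s}(w)$. By independence, it is the conditional probability given $\cF_t$ that $c$ has a non-zero value after time $t$. In particular, it is a supermartingale in $t$.

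For $m\in\Z$ we define a system started at time $m$, with sets $\cP_t^m$ of \emph{present} and $\cK^m_t$ of \emph{kept} clusters. Let $\cK_m^m=\emptyset$. For $t>m$, let $\cP^m_t$ consist of $\cK^m_{t-1}$ and the clusters born at time $t$. A cluster $c\in\cP^m_t$ of type $j$ belongs to $\cK^m_t$ unless
\begin{itemize}
\item[(a)] $\Pi_t(c)\le\delta_j$, or
\item[(b)] some other $c'\in\cP_t^m$ of type at least $j$ has $\Pi_t(c')>\delta_j$.
\end{itemize}
Put $X_t^m=\operatorname{top}\{y_t(c):c\in\cP_t^m\}$. By (a), a cluster of type $j$ born at time $s$ can be present only at times $s,\ldots,s+j-1$.

\emph{4. Uniform loss of memory.} We show that there is a deterministic sequence $\Delta(n)\to0$ with $\Delta(n)\le\gamma(n)+3\eps$ such that, for all $m<0$,
\begin{equation}\label{Eq:forget}
P\big(X_t^m\ne X_t^0\text{ for some }t\ge n\ \big|\ \cF_0\big)\le\Delta(n)\quad\text{a.s.}
\end{equation}
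Call the clusters in $\cK_0^m$ \emph{old} and those born after time $0$ \emph{new}. By (a) and (b), the old clusters $c_1,c_2,\ldots$ have distinct types $j_1<j_2<\cdots$, and $\Pi_0(c_{i+1})\le\delta_{j_i}\le\delta_i$. Together with \eqref{Eq:extinct}, this gives
\begin{equation}\label{Eq:old}
\sum_iP\big(y_t(c_i)\ne0\text{ for some }t\ge n\ \big|\ \cF_0\big)\le\bar\gamma(n).
\end{equation}
The process $Z_t=\sum_i\Pi_t(c_i)$, $t\ge0$, is a non-negative supermartingale, and $E(Z_n\mid\cF_0)\le\bar\gamma(n)$ by \eqref{Eq:old}. Let $D_j$ be the event that a cluster of type $j$ is born in $[1,n_j]$ or that $\sup_{t\ge n_j}Z_t>\delta_j$. The maximal inequality and \eqref{Eq:nj} yield
\begin{equation}\label{Eq:Dj}
P(D_j\mid\cF_0)\le2\eps2^{-j}.
\end{equation}

Fix $J\in\N$ and suppose that none of the events $D_j$, $j\ge J$, occurs. A new cluster of type $j\ge J$ is then born after time $n_j$, when all old clusters have risk at most $\delta_j$. So no old cluster can delete it through (b). Clusters of lower type have no influence on it either. By induction on $t$, the sets $\cP_t^m$ and $\cP_t^0$ contain the same new clusters of type at least $J$, for all $t\ge1$.

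Next let $T_J$ be the first time $t\ge n_J$ such that no cluster is born in $(t-J,t]$. This time is a.s.\ finite, and it is independent of $\cF_0$ because $n_J\ge J$. At time $T_J$, no new cluster of type less than $J$ is present in either system. Hence both systems contain the same new clusters at that time. From then on all old clusters have risk at most $\delta_J$, so they cannot delete clusters of type less than $J$ either. Therefore the two systems contain the same new clusters at all times $t\ge T_J$. For $J=1$ this holds at all times $t\ge1$.

If the new clusters agree from time $n$ on and no old cluster has a non-zero value from time $n$ on, then $X_t^m=X_t^0$ for all $t\ge n$. By \eqref{Eq:old} and \eqref{Eq:Dj}, \eqref{Eq:forget} thus holds with
$$\Delta(n)=\bar\gamma(n)+\min\Big(2\eps,\ \inf_{J\in\N}\big(4\eps2^{-J}+P(T_J>n)\big)\Big),$$
and this sequence has the stated properties.

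\emph{5. The stationary limit.} By \eqref{Eq:forget} and shift invariance, for $m'<m<t$,
\begin{equation}\label{Eq:cauchy}
P(X_v^{m'}\ne X_v^m\text{ for some }v\ge t)\le\Delta(t-m).
\end{equation}
Choose a decreasing sequence $m_i<-i$ with $\sum_i\Delta(-i-m_i)<\infty$. By the Borel--Cantelli lemma there is a process $\tilde X$ such that, almost surely, for each $t$ the processes $X^{m_i}$ agree with $\tilde X$ on $[t,\infty)$ for all large $i$. The variable $\tilde X_t$ is $\cF_t$-measurable up to null sets. The bound \eqref{Eq:forget} carries over with $\tilde X$ in place of $X^m$, and \eqref{Eq:cauchy} with $\tilde X$ in place of $X^{m'}$. In particular, $\tilde X_t$ is the limit in probability of $X_t^{t-i}$ as $i\to\infty$. With $X$ from \eqref{Eq:X}, each process $(X_t,X_t^{t-i})_{t\in\Z}$ is stationary. Hence so is $(X_t,\tilde X_t)_{t\in\Z}$.

The process $X^0$ is independent of $\cF_0$. So for $A\in\cF_0$ with $P(A)>0$ and measurable $B$,
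$$\big|P((\tilde X_t)_{t\ge n}\in B\mid A)-P((X^0_t)_{t\ge n}\in B)\big|\le\Delta(n).$$
Without the conditioning, the difference is also at most $\sum_jju_j^{-\alpha}\le\eps$. Indeed, there are no old clusters unless, for some $j$, a cluster of type $j$ is born in $(-j,0]$. Therefore
$$\phi_{\tilde X}(n)\le\Delta(n)+\min(\Delta(n),\eps),$$
which tends to $0$ and is at most $\gamma(n)+4\eps$.

\emph{6. The spectral tail process.} Clearly $\|\tilde X_t\|\le\|X_t\|$. Suppose that $\|X_0\|>x$ and $\tilde X_0\ne X_0$. Then some cluster $(j,-k,r,w)$ with $1\le k<j$ and $r\|w_k\|>x$ is deleted at a time in $[-k,-1]$, in a system started before its birth. If this happens by (a), then $\min_{0\le l<k}\pi_{j,l}(w)\le\delta_j$. By \eqref{Eq:delta}, the mean number of such clusters of type $j$ is at most $2^{-j}x^{-\alpha}$. If it happens by (b), then another cluster of some type $i\ge j$ is born in $(-2i,0]$. By the Mecke formula for Poisson processes and \eqref{Eq:sparse}, the mean number of such clusters of type $j$ is at most
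$$x^{-\alpha}c_j(x)\sum_{i\ge j}2iu_i^{-\alpha}\le4\cdot2^{-j}x^{-\alpha}.$$
Summing over $j$ and using \eqref{Eq:tailX}, we obtain
$$P(\|X_0\|>x,\ \tilde X_0\ne X_0)\le5x^{-\alpha}=o\big(P(\|X_0\|>x)\big).$$
Thus $\{\|\tilde X_0\|>x\}$ is a subset of $\{\|X_0\|>x\}$ whose conditional probability tends to $1$. By joint stationarity, we also have
$$P(\|\tilde X_t-X_t\|>zx)\le5(zx/2)^{-\alpha}=o\big(P(\|X_0\|>x)\big)$$
for all $t\in\Z$ and $z>0$. Since $X$ is a realization of $\Theta$, so is $\tilde X$.
\end{proof}

\section{Maximal correlation of processes with given spectral tail process}\label{Sec:rho}

For the coefficient $\rho$, the known Poisson realization turns out to be optimal. Let $\Theta$ have Property (TCF). By \cite{DoHaSo18}, Theorem 2.9, there is a unique $\sigma$-finite shift invariant measure $\nu$ on $\X$, the \emph{tail measure}, such that
$$\nu(\{0\})=0,\qquad\nu(zA)=z^{-\alpha}\nu(A)\ \text{ for }z>0,\qquad\nu(\,\cdot\cap\{\|y_0\|>1\})=\cL(Y).$$
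Let $\mathcal H_-\subset L^2(\nu)$ be the closed subspace of functions that depend only on $(y_t)_{t\le0}$ and vanish when all these coordinates are $0$. Define $\mathcal H_n$ in the same way with the coordinates $t\ge n$, and put
$$\kappa(n)=\sup\Big\{\Big|\int fg\,d\nu\Big|:\ f\in\mathcal H_-,\ g\in\mathcal H_n,\ \int f^2d\nu=\int g^2d\nu=1\Big\}\in[0,1].$$

\begin{theorem}\label{the:rho}
Let $\Theta$ have Property (TCF). Every realization $X$ of $\Theta$ satisfies $\rho_X(n)\ge\kappa(n)$ for all $n$. For every admissible $F$ there is a realization with marginal distribution $F$ and $\rho_X(n)=\kappa(n)$ for all $n$. If $\Theta$ is non-negative, equality also holds for its max-stable realization. In particular, $\Theta$ has a $\rho$-mixing realization if and only if $\kappa(n)\to0$.
\end{theorem}

\begin{proof}
\emph{1. Lower bound.} Let $\mathcal C$ be the class of bounded continuous functions $h$ that depend on a finite set $I$ of coordinates and vanish on $\{\max_{t\in I}\|y_t\|\le z\}$ for some $z>0$. Using a partition of unity, write $h=\sum_{t\in I}h_t$ with $h_t$ bounded, continuous and equal to $0$ on $\{\|y_t\|\le z/2\}$. Applying stationarity and \eqref{Eq:real} to each term, we get for any realization $X$ that
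$$\frac{Eh(X/x)}{P(\|X_0\|>x)}\to\int h\,d\nu,\qquad h\in\mathcal C .$$
Let $f\in\mathcal C$ depend on coordinates $t\le0$ and $g\in\mathcal C$ on coordinates $t\ge n$, both of norm $1$ in $L^2(\nu)$. The last display, applied to $f$, $g$, $f^2$, $g^2$ and $fg$, shows that the correlation of $f(X/x)$ and $g(X/x)$ tends to $\int fg\,d\nu$. Hence $|\int fg\,d\nu|\le\rho_X(n)$.

It remains to see that the functions in $\mathcal C$ of the coordinates $t\le0$ are dense in $\mathcal H_-$; the argument for $\mathcal H_n$ is the same. The open sets $O_m=\{\max_{-m\le t\le0}\|y_t\|>1/m\}$ have finite $\nu$-measure, and $f\1_{O_m}\to f$ in $L^2(\nu)$ for $f\in\mathcal H_-$. On $O_m$, approximate $f$ by a bounded continuous function of finitely many coordinates $t\le0$. Then multiply by continuous functions of $y_{-m},\ldots,y_0$ that increase to $\1_{O_m}$. This proves the density, and so $\rho_X(n)\ge\kappa(n)$.

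\emph{2. Upper bound.} Let $\eta$ be a Poisson process with intensity $\nu$ and $X_t=\operatorname{top}\{y_t:y\in\eta\}$. By Lemma \ref{lem:poisson}, $X$ is a realization of $\Theta$. We use the Fock space identity of \cite{LaPe11}, Theorem 1.1. For square integrable functionals $f(\eta)$ and $g(\eta)$, it states that
\begin{equation}\label{Eq:fock}
\operatorname{Cov}(f(\eta),g(\eta))=\sum_{k\ge1}\frac1{k!}\langle f_k,g_k\rangle_{L^2(\nu^{\otimes k})},
\end{equation}
where
$$f_k(y^1,\ldots,y^k)=\sum_{J\subset\{1,\ldots,k\}}(-1)^{k-|J|}Ef\Big(\eta+\sum_{i\in J}\delta_{y^i}\Big),$$
$\delta_y$ is the Dirac measure at $y$, and $g_k$ is defined in the same way.

If $f(\eta)$ is a function of $(X_t)_{t\le0}$, then $f_k$ depends on each $y^i$ only through $(y^i_t)_{t\le0}$. It vanishes if one of these pasts is $0$, since the terms then cancel in pairs. So $f_k\in\mathcal H_-^{\otimes k}$. Likewise, $g_k\in\mathcal H_n^{\otimes k}$ if $g(\eta)$ is a function of $(X_t)_{t\ge n}$. The product of the orthogonal projections onto $\mathcal H_-$ and $\mathcal H_n$ has norm $\kappa(n)$, so its $k$th tensor power has norm $\kappa(n)^k\le\kappa(n)$. Therefore $|\langle f_k,g_k\rangle|\le\kappa(n)\|f_k\|_2\|g_k\|_2$. By \eqref{Eq:fock} and the Cauchy--Schwarz inequality,
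$$|\operatorname{Cov}(f(\eta),g(\eta))|\le\kappa(n)\sqrt{\operatorname{Var}f(\eta)\operatorname{Var}g(\eta)},$$
that is, $\rho_X(n)\le\kappa(n)$. Lemma \ref{lem:marginal} provides the marginal distribution $F$. For non-negative $\Theta$, the max-stable realization is, up to scale, the componentwise maximum of the points of $\eta$, and the same argument applies to it.
\end{proof}

\begin{corollary}\label{cor:psi}
Let $\Theta$ have Property (TCF) and let $n\in\N$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta$ has a realization with $\psi_X(n)<\infty$.
\item[(ii)] $\Theta_t=0$ a.s.\ for all $t\ge n$.
\item[(iii)] For every admissible $F$, $\Theta$ has a realization with marginal distribution $F$ and $\psi_X(n)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (i), for $t\ge n$ and $z>0$,
$$P(\|X_t\|>zx\mid\|X_0\|>x)\le(1+\psi_X(n))P(\|X_0\|>zx)\to0,$$
which gives (ii). Under (ii), homogeneity and shift invariance imply $\nu(y_s\ne0,\,y_t\ne0)=0$ for $t-s\ge n$. Thus $\kappa(n)=0$, and Theorem \ref{the:rho} provides a realization with marginal distribution $F$ for which $(X_t)_{t\le0}$ and $(X_t)_{t\ge n}$ are independent. This is (iii). Finally, (iii) implies (i), since $\cL(Y_0)$ is admissible.
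\end{proof}

As $\beta_X(n)=0$ is equivalent to $\psi_X(n)=0$, the corollary also shows that the numbers $\eps_n$ in Theorem \ref{the:main} must in general be positive. We conclude with examples which show that the four classes in the table of Section \ref{Sec:Intro} are all different.

\begin{example}
Let $d=1$ and $0<a<1$, and let $G$ be an integer-valued random variable with $P(G\ge k)=a^{k\alpha}$ for $k=0,1,\ldots$.
\begin{enumerate}
\item[(i)] Let $\Theta_t=\1_{2\Z}(t)$. The indicators of $\{y_0>1\}$ and $\{y_{2n}>1\}$ agree $\nu$-a.e., so $\kappa(n)=1$ for all $n$. There are $\beta$-mixing realizations at every rate, but there is no $\rho$-mixing one.
\item[(ii)] Let $\Theta_t=a^t\1_{\{t\ge-G\}}$, the spectral tail process of an AR(1) series with positive innovations. Here $\nu$ is concentrated on sequences of the form $(ra^{t-s}\1_{\{t\ge s\}})_{t\in\Z}$. On $\{y_n\neq0\}$, any $g\in\mathcal H_n$ is a function of $y_n$, and on $\{y_0\ne0\}$ we have $y_n=a^ny_0$. By homogeneity,
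$$\int g^2\1_{\{y_0\ne0\}}d\nu=a^{n\alpha}\int g^2\1_{\{y_n\ne0\}}d\nu .$$
Functions in $\mathcal H_-$ vanish a.e.\ on $\{y_0=0\}$, so $\kappa(n)\le a^{n\alpha/2}$. On the other hand, $\gamma(n)=1$ for all $n$. There is a $\rho$-mixing realization, but no $\phi$-mixing one.
\item[(iii)] Let $\Theta_t=a^{-t}\1_{\{t\le G\}}$, the time reversal of (ii). Then $\gamma(n)=a^{n\alpha}$. There is a $\phi$-mixing realization, but no $\psi$-mixing one.
\end{enumerate}
\end{example}

\end{document}
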